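\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\mpn}{\mathcal{M}(n)}

\begin{document}
\title{A Short Construction of the Monotone Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hasebe and Saigo that monotone independence has a unique family of generalized cumulants. The proof uses one linear operator, which erases consecutive $y$'s from a word in two letters $x$ and $y$. This operator obeys the Leibniz rule at each $x$ and commutes with the substitution of $x+y$ for $y$ in a polynomial of $y$. The existence of the cumulants follows from these two observations, and both moment-cumulant formulae are read off from the powers of the operator.
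\end{abstract}

keywords: Monotone independence; cumulants; monotone partitions

\section{Introduction}
Monotone independence, due to Muraki \cite{Mur1}, is sensitive to the order of the random variables, and so it has no additive cumulants. Hasebe and Saigo \cite{H-S1} found the right substitute: additivity is required only for the sum $N.X$ of $N$ independent copies of one random variable $X$. Their main theorem states that cumulants in this sense exist and are unique, the $n$-th one being the coefficient of $N$ in the $n$-th moment $M_n(N.X)$. They also obtained two moment-cumulant formulae. A general introduction to the subject is \cite{Has2}.

The proof in \cite{H-S1} computes the moments of a sum of two variables, shows by induction that $M_n(N.X)$ is a polynomial in $N$, and uses the associativity of monotone independence to compare $N.(M.X)$ with $(NM).X$. It then replaces $N$ by a real parameter and solves a system of differential equations. The shortest earlier proof that we know is in \cite{H-S2}. It keeps the induction and the associativity, and needs the differential equations only for the moment-cumulant formula. Other approaches go through flows of formal power series \cite{Has1}, the incidence algebra of ordered set partitions \cite{H-L}, or the group of characters of a Hopf algebra \cite{E-P,EPTZ}.

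In this paper the theorem and both formulae are derived from two rules for erasing letters from a word. Sections \ref{independence} and \ref{gcumulants} contain the definitions and the uniqueness argument of \cite{H-S1}. Existence is proved in Section \ref{mcumulants}, and the moment-cumulant formulae in Section \ref{partition}.

The gain is that we need no preliminary proof of polynomiality, no comparison of $N.(M.X)$ with $(NM).X$, and no differential equation. Nor are these replaced by generating functions, M\"obius inversion or Hopf algebras. Every sum is finite, and the rule of monotone independence is used once. On polynomials of one letter our operator is known (see Remark \ref{credit}). Our contribution is to let it act on two letters, where its relation to independence can be seen directly.

\section{Monotone independence}\label{independence}
A random variable is an element $X$ of an algebraic probability space $(\mathcal{A},\varphi)$, that is, of a unital $*$-algebra over $\comp$ equipped with a state. Its moments are $M_n(X):=\varphi(X^n)$ for $n\geq 0$.

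\begin{defi}(Monotone independence \cite{Mur1}).
Random variables $X_1,\dots,X_N$ are monotone independent if the following holds. Let $i_1,\dots,i_n$ be indices with $i_l\neq i_{l+1}$, and let $a_l$ be a polynomial in $X_{i_l}$ without constant term. Then
\[
\varphi(a_1\cdots a_n)=\varphi(a_l)\,\varphi(a_1\cdots a_{l-1}a_{l+1}\cdots a_n)
\]
whenever $i_l$ is larger than each of its neighbours in the sequence $i_1,\dots,i_n$.
\end{defi}

For such variables put $S:=X_1+\cdots+X_{N-1}$ and $Y:=X_N$, with $S=0$ if $N=1$. For all $k\geq0$ and $j_0,\dots,j_k\geq 0$ we have
\begin{equation}\label{rule}
\varphi(Y^{j_0}SY^{j_1}\cdots SY^{j_k})=M_{j_0}(Y)\cdots M_{j_k}(Y)\,\varphi(S^k).
\end{equation}
Indeed, once each $S$ is expanded, every factor $Y^{j_l}$ with $j_l>0$ has only neighbours of smaller index, so these factors can be taken out one at a time.

As in \cite{H-S1}, we write $N.X:=X^{(1)}+\cdots+X^{(N)}$, where the $X^{(i)}$ are monotone independent and have the same moments as $X$, and we put $0.X:=0$. Such copies are provided by the monotone product of states; see \cite[Section 2]{H-S2}.

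\section{Generalized cumulants}\label{gcumulants}
\begin{defi}\cite{H-S1}
Complex-valued functions $K_n$ $(n\geq1)$ of a random variable are called generalized cumulants if they have the following properties.
\begin{itemize}
\item[(K1')] $K_n(N.X)=NK_n(X)$ for every integer $N\geq 0$.
\item[(K2)] $K_n(\lambda X)=\lambda^nK_n(X)$ for every $\lambda>0$.
\item[(K3)] $M_n(X)=K_n(X)+Q_n(K_1(X),\dots,K_{n-1}(X))$ for a polynomial $Q_n$ not depending on $X$.
\end{itemize}
\end{defi}

We include the uniqueness argument of \cite[Section 3]{H-S1} for completeness. It applies equally to commutative, free and Boolean independence.

\begin{thm}\label{unique}
If $K_n$ are generalized cumulants, then $M_n(N.X)$ is a polynomial in $N$ without constant term, and its coefficient of $N$ is $K_n(X)$. In particular, there is at most one family of generalized cumulants.
\end{thm}
\begin{proof}
Applying the three properties to $\lambda(N.X)$, we get
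\[
\lambda^nM_n(N.X)=N\lambda^nK_n(X)+Q_n\big(N\lambda K_1(X),\dots,N\lambda^{n-1}K_{n-1}(X)\big).
\]
The case $\lambda=1$ shows that $M_n(N.X)$ is a polynomial in $N$, and it vanishes at $N=0$. Now compare the coefficients of $N\lambda^n$. The last term contributes nothing, since its part of degree one in $N$ has degree less than $n$ in $\lambda$.
\end{proof}

\section{Construction of the monotone cumulants}\label{mcumulants}
Let $\comp\langle x,y\rangle$ be the algebra of polynomials in two non-commuting letters. The words in $x$ and $y$, including the empty word $1$, form a basis. Given a sequence $r=(r_1,r_2,\dots)$ of complex numbers, let $D=D_r$ be the linear operator which erases a string of $j\geq1$ consecutive $y$'s, with weight $r_j$, in all possible ways:
\[
Dw:=\sum_{j\geq1}\ \sum_{w=uy^jv}r_j\,uv .
\]
Here $w$, $u$ and $v$ are words, and the erased string need not be maximal. For instance, $D(yxy^2)=r_1xy^2+2r_1yxy+r_2yx$. The operator preserves $\comp[y]$, where it acts by
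\begin{equation}\label{Dy}
Dy^n=\sum_{j=1}^n(n-j+1)\,r_j\,y^{n-j}.
\end{equation}
Since $D$ shortens words, $e^Df:=\sum_{k\geq0}D^kf/k!$ is a finite sum for every polynomial $f$.

\begin{prop}\label{tworules}
For $f,g\in\comp\langle x,y\rangle$ and $p\in\comp[y]$, we have
\begin{align}
e^D(fxg)&=(e^Df)\,x\,(e^Dg),\label{leibniz}\\
e^D\big(p(x+y)\big)&=(e^Dp)(x+y).\label{shift}
\end{align}
\end{prop}
\begin{proof}
An erased string contains no $x$, so $D(fxg)=(Df)xg+fx(Dg)$. Hence $D^k(fxg)=\sum_l\binom{k}{l}(D^lf)x(D^{k-l}g)$, which gives (\ref{leibniz}).

To erase $y^j$ from the product $(x+y)^n$, we choose $j$ consecutive factors, in one of $n-j+1$ ways, and take $y$ from each of them. The other factors are unrestricted and leave $(x+y)^{n-j}$. By (\ref{Dy}) this means that $D(p(x+y))=(Dp)(x+y)$, and iteration gives (\ref{shift}).
\end{proof}

Let $F_n(r):=(e^{D_r}y^n)(0)$ be the constant term of $e^{D_r}y^n$, so that $F_0=1$. For $n\geq1$, the constant term of $D^ky^n$ is a linear combination of products $r_{n_1}\cdots r_{n_k}$ with $n_1+\cdots+n_k=n$, and for $k=1$ it is $r_n$. Therefore
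\begin{equation}\label{triangular}
F_n(r)=r_n+Q_n(r_1,\dots,r_{n-1}),\qquad F_n(\lambda r_1,\lambda^2r_2,\dots)=\lambda^nF_n(r),
\end{equation}
where $Q_n$ is a polynomial. The first identity allows us to solve recursively for $r_1,r_2,\dots$ in the next definition.

\begin{defi}\label{def}
For a random variable $X$, let $r(X)=(r_n(X))_{n\geq1}$ be the unique sequence such that $M_n(X)=F_n(r(X))$ for all $n$.
\end{defi}

Adding an independent variable now amounts to applying $e^D$.

\begin{prop}\label{step}
Let $S$ and $Y$ be as in (\ref{rule}), and let $D=D_{r(Y)}$. Then, for every $p\in\comp[y]$,
\[
\varphi\big(p(S+Y)\big)=\varphi\big((e^Dp)(S)\big).
\]
\end{prop}
\begin{proof}
Every word has the form $f=y^{j_0}xy^{j_1}\cdots xy^{j_k}$. By (\ref{leibniz}) and Definition \ref{def}, putting $y=0$ in $e^Df$ gives $M_{j_0}(Y)\cdots M_{j_k}(Y)\,x^k$. Thus (\ref{rule}) says that
\[
\varphi\big(f(S,Y)\big)=\varphi\big((e^Df)(S,0)\big).
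\]
By linearity this holds for all $f\in\comp\langle x,y\rangle$. Take $f=p(x+y)$ and use (\ref{shift}).
\end{proof}

We arrive at the main theorem of \cite{H-S1}.

\begin{thm}\label{main}
The functions $r_n$ satisfy (K1'), (K2) and (K3) for monotone independence, and no other family does. Moreover, for $n\geq1$ the moment $M_n(N.X)$ is a polynomial in $N$ without constant term, whose coefficient of $N$ is $r_n(X)$.
\end{thm}
\begin{proof}
Properties (K3) and (K2) follow from (\ref{triangular}). All the summands of $N.X$ have the same operator $D=D_{r(X)}$, and Proposition \ref{step} removes them one by one, starting from the last. Since $(e^D)^N=e^{ND}$ and $ND_r=D_{Nr}$, we obtain
\[
M_n(N.X)=(e^{ND}y^n)(0)=F_n\big(Nr(X)\big).
\]
By Definition \ref{def} this means $r(N.X)=Nr(X)$, which is (K1'). Theorem \ref{unique} gives the remaining assertions.
\end{proof}

In particular, the $r_n(X)$ are the monotone cumulants as defined in \cite{H-S1}.

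\begin{rem}\label{credit}
(1) Hasebe \cite[Section 5]{Has1} already took the moment-cumulant formula as a definition and proved (K1') afterwards. His proof uses a uniqueness theorem for a formal differential equation and Muraki's composition formula for reciprocal Cauchy transforms.

(2) The matrix of (\ref{Dy}) is that of the differential equations in \cite[Section 4]{H-S1}. Its transpose is the formal vector field $\sum_jr_jz^{j+1}\,d/dz$, which is the iterative logarithm of $\sum_nM_n(X)z^{n+1}$ in the sense of iteration theory \cite{Jab}; see also \cite{EPTZ}. Ebrahimi-Fard and Patras \cite{E-P} write the moments as a convolution exponential and evaluate it by removing intervals from a word. Rule (\ref{leibniz}) is an elementary counterpart of the standard fact behind these descriptions, that the exponential of a derivation is multiplicative.

(3) Proposition \ref{step} is modelled on the classical identity
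\[
E[p(x+Y)]=\exp\Big(\sum_{j\geq1}\frac{\kappa_j(Y)}{j!}\frac{d^j}{dx^j}\Big)p(x)
\]
for the usual cumulants $\kappa_j$. For monotone L\'evy processes, transition operators and their generators were studied by Franz and Muraki \cite{F-M}.
\end{rem}

\section{Moment-cumulant formulae and monotone partitions}\label{partition}
A partition of $\{1,\dots,n\}$ is non-crossing if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. A block $V$ is inside a block $W$ if there are $a,c\in W$ such that $a<b<c$ for all $b\in V$. A monotone partition \cite{Mur2} is a non-crossing partition with an ordering $(V_1,\dots,V_k)$ of its blocks such that $l>m$ whenever $V_l$ is inside $V_m$. Let $\mpn$ be the set of monotone partitions.

The two formulae of \cite[Sections 4 and 6]{H-S1} are two ways of writing out Definition~\ref{def}.

\begin{thm}\label{formulae}
For $n\geq1$, with $r_j=r_j(X)$, we have
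\begin{align}
M_n(X)&=\sum_{k=1}^n\frac{1}{k!}\sum_{1=i_0<i_1<\cdots<i_k=n+1}\ \prod_{l=1}^k i_{l-1}\,r_{i_l-i_{l-1}}\label{mc1}\\
&=\sum_{(V_1,\dots,V_k)\in\mpn}\frac{r_{|V_1|}\cdots r_{|V_k|}}{k!}.\label{mc2}
\end{align}
\end{thm}
\begin{proof}
We compute the constant term of $D^ky^n$. By (\ref{Dy}), the coefficient of $y^{a-1}$ in $Dy^{b-1}$ is $a\,r_{b-a}$ for $1\leq a<b$. Multiplying these coefficients along $k$ steps from $y^n$ down to $y^0$ gives (\ref{mc1}).

Alternatively, number the letters of $y^n$ and record the sets of letters erased in the $k$ steps as $V_k,V_{k-1},\dots,V_1$, in this order. The weight is $r_{|V_1|}\cdots r_{|V_k|}$. An ordered partition occurs, and then exactly once, if and only if each $V_m$ is an interval of $V_1\cup\cdots\cup V_m$. Equivalently,
\begin{itemize}
\item[($*$)] if $l\neq m$ and an element of $V_l$ lies between two elements of $V_m$, then $l>m$.
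\end{itemize}
Of two crossing blocks, each has an element between two elements of the other. So ($*$) excludes crossings. In a non-crossing partition, the hypothesis of ($*$) holds exactly when $V_l$ is inside $V_m$. Hence ($*$) characterizes $\mpn$, and (\ref{mc2}) follows.
\end{proof}

\begin{rem}
(1) The description of monotone partitions by successive removal of intervals is taken from \cite[Section 6]{H-S1}; see also \cite{E-P}.

(2) Only moments enter the proofs. Theorems \ref{main} and \ref{formulae} therefore apply to any probability measure $\mu$ on $\mathbb{R}$ with finite moments of all orders: take $\mathcal{A}=\comp[X]$ with $X^*=X$ and $\varphi(p(X))=\int p\,d\mu$.
\end{rem}

\end{document}
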